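\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hyp}{\mathchar`-}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\ATRo}{\mathsf{ATR}_0}
\newcommand{\TIo}{\mathsf{TI}_0}
\newcommand{\STI}[1]{\Sigma^1_{#1}\hyp\TIo}
\newcommand{\PTI}[1]{\Pi^1_{#1}\hyp\TIo}
\newcommand{\ATI}[1]{\Pi^0_{#1}(\Pi^1_1)\hyp\TIo}
\newcommand{\IND}{\mathsf{IND}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\LPP}{\mathsf{LPP}}
\newcommand{\HJ}{\mathrm{HJ}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
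\newcommand{\GG}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{$\Sigma^1_n$ transfinite inductions and pseudo hyperjumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we locate the systems $\STI{n}$ of transfinite induction for all $n>1$. We show that $\STI{n}$ has the same $\Pi^1_3$ theorems as $\PTI{n+1}$, and hence the same proof-theoretic ordinal. We also show that $\STI{n}$ proves $\PTI{n}$ if and only if $n=2$. Together with Simpson's results for $n=1$, this determines all implications between the two hierarchies. As an application, we find the exact amount of transfinite induction needed to prove the $\Sigma^0_n$ relative leftmost path principle for $n>1$.
\end{abstract}

\section{Introduction}
Transfinite induction along arbitrary countable well-orders, also called bar induction, is a standard scale in reverse mathematics for theorems which escape $\ATRo$. For instance, the strength of Kruskal's theorem is measured by $\PTI{2}$ \cite{RW}. Each level of the analytical hierarchy gives two systems, $\PTI{n}$ and $\STI{n}$.

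The systems $\PTI{n}$ are well understood. Refining a theorem of Friedman \cite{Friedman}, J\"ager and Strahm identified them with fragments of $\omega$-model reflection \cite{JS}, and Rathjen and Weiermann analyzed their ordinals \cite{RW}. On the other side, Simpson settled the case $n=1$ in 1982 \cite{Simpson82}. He showed that $\STI{1}$ is $\ATRo$ plus $\Sigma^1_1$ induction, and that it is incomparable with $\PTI{1}$. For $n>1$, as far as we know, neither the strength of $\STI{n}$ nor its relation to $\PTI{n}$ has been determined.

Our tool comes from the study of Towsner's relative leftmost path principles $\Sigma^0_n\LPP$ \cite{Towsner} and of the pseudo hyperjumps of Suzuki and Yokoyama \cite{SY}. In \cite{Suzuki}, Suzuki proved that $\Sigma^0_n\LPP$ is equivalent to the $\omega$-model reflection of $\PTI{n+1}$ for $n>1$. (The analogue for full transfinite induction is also due to Freund \cite{Freund}.) His proof rests on two observations. First, the $\Delta^0_n(\Pi^1_1)$-definable subclasses of a model of transfinite induction form an extension which has a hyperjump and preserves well-foundedness. Second, a hyperjump computes a model together with its $\Sigma^1_1$ truth, so that $\Sigma^1_{n+1}$ truth in that model is only $\Sigma^0_n$ in the hyperjump.

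In this paper, we use these observations to solve both problems about $\STI{n}$. The outcome is different from the case $n=1$. We prove the following for $n>1$:
\begin{itemize}
  \item $\PTI{n+1}$ is $\Pi^1_3$-conservative over $\STI{n}$,
  \item $\STI{n}$ proves the $\omega$-model reflection of $\PTI{n}$, so it is not provable in $\PTI{n}$,
  \item $\STI{2}$ proves $\PTI{2}$,
  \item if $n>2$, then some $\omega$-model of $\STI{n}$ does not satisfy $\PTI{n}$.
\end{itemize}
Thus, for $n>2$, the system $\STI{n}$ is as strong as $\PTI{n+1}$ although it does not even prove $\PTI{n}$. We note that the conservation theorem also gives the optimal form of Towsner's theorem that $\ATI{n+2}$ proves $\Sigma^0_n\LPP$.

\subsection*{Structure of this paper}
Section 2 introduces the systems and collects the known results that we use. Section 3 proves the conservation theorem and its corollaries. Section 4 compares $\STI{n}$ with $\PTI{n}$ and ends with the full list of implications.

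\section{Transfinite inductions and omega-models}
In this section, we fix the notation and prove the easy inclusions. Our reference for second-order arithmetic is \cite{Simpson}.

We write $\omega$ for the standard numbers and $\N$ for the number sort. Formulas may have parameters. A \textit{class} is a collection of numbers defined by a formula, and it need not exist as a set. Over $\ACAo$, the $\Sigma^1_n$ formulas are closed under $\land$, $\lor$ and $\exists x$, and $\exists x\,\varphi$ is $\Sigma^1_{n+1}$ whenever $\varphi$ is $\Pi^1_n$. We use these facts and their duals freely.

\begin{definition}
Let $\Gamma$ be a class of formulas. The system $\Gamma\hyp\TIo$ consists of $\ACAo$ and the following assertion for each $\varphi\in\Gamma$: for any well-order $V$, the class $\{a\in V:\lnot\varphi(a)\}$ is empty or has a $V$-least element.
\end{definition}
So $\PTI{n}$ gives least elements of $\Sigma^1_n$ classes, and $\STI{n}$ gives least elements of $\Pi^1_n$ classes. Taking $V=\N$, we see that $\Gamma\hyp\TIo$ includes the induction schema $\Gamma\hyp\IND$.

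\begin{definition}
For a theory $T$, $\RFN(T)$ asserts that every set belongs to a coded $\omega$-model of $T+\ACAo$. The schema $\Pi^1_n\hyp\RFN$ asserts that every true $\Pi^1_n$ sentence with parameters holds in a coded $\omega$-model of $\ACAo$ containing the parameters.
\end{definition}

\begin{definition}
A formula is $\Sigma^0_n(\Pi^1_1)$ if it results from a $\Sigma^0_n$ formula by substituting a $\Pi^1_1$ class for a set variable. We define $\Pi^0_n(\Pi^1_1)$ dually. A class is $\Delta^0_n(\Pi^1_1)$ if it has definitions of both kinds.
\end{definition}
Substituting a $\Sigma^1_1$ class gives the same formulas up to equivalence. The definition in \cite{Suzuki} also allows connectives and bounded quantifiers between the unbounded quantifiers, which makes no difference in $\omega$-models.

\begin{definition}\cite{Towsner}
$\Sigma^0_n\LPP$ asserts that each ill-founded tree $T\subseteq\N^{<\N}$ has a path $f$ such that no path which is $\Sigma^0_n$ in $T\oplus f$ is lexicographically smaller than $f$.
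\end{definition}

We rely on the following results.
\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
  \item \cite{Simpson82} $\STI{1}$ is equivalent to $\ATRo+\Sigma^1_1\hyp\IND$. Neither of $\STI{1}$ and $\PTI{1}$ proves the other.
  \item \cite{JS} For $n>0$, $\PTI{n}$ is equivalent to $\ACAo+\Pi^1_{n+1}\hyp\RFN$.
  \item \cite{Suzuki} For $n>1$, the assertions $\Sigma^0_n\LPP$, $\RFN(\PTI{n+1})$ and $\RFN(\Delta^0_n(\Pi^1_1)\hyp\TIo)$ are equivalent over $\RCAo$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{step}
For $n>0$, $\PTI{n+1}$ proves $\RFN(\PTI{n})$.
\end{lemma}
\begin{proof}
For a $\Sigma^1_n$ class, having a least element is a $\Sigma^1_{n+1}$ condition. Using a universal formula, we can therefore axiomatize $\PTI{n}$ over $\ACAo$ by one $\Pi^1_{n+2}$ sentence. Now apply Theorem \ref{known}(2).
\end{proof}

The next lemma appears in \cite{Suzuki} under full induction. We need it under $\Sigma^1_1$ induction.

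\begin{lemma}[$\ACAo+\Sigma^1_1\hyp\IND$]\label{translate}
For $j>0$, every $\Sigma^0_j(\Pi^1_1)$ formula is equivalent to a $\Sigma^1_{j+1}$ formula, and every $\Pi^0_j(\Pi^1_1)$ formula is equivalent to a $\Pi^1_{j+1}$ formula.
\end{lemma}
\begin{proof}
Let $H$ be a $\Sigma^1_1$ class and $m\in\N$. By $\Sigma^1_1\hyp\IND$, there is a largest $c$ for which there are a $c$-element set $u\subseteq[0,m)$ and a sequence of witnesses to $x\in H$ for all $x\in u$. Such a set $u$ equals $H\cap[0,m)$, since otherwise we could add one more witness. Hence $H\cap[0,m)$ is coded, and ``$u=H\cap[0,m)$'' is the conjunction of a $\Sigma^1_1$ formula and a $\Pi^1_1$ formula.

A bounded formula in $H$ depends only on $H\cap[0,t)$ for a term $t$. Quantifying over the code $u$ existentially or universally, we can write it in both $\Sigma^1_2$ and $\Pi^1_2$ form. Choose the form that absorbs the innermost of the $j$ unbounded number quantifiers. Each of the other $j-1$ quantifiers adds one level.
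\end{proof}

\begin{lemma}\label{sandwich}
For $n>1$, $\PTI{n+1}$ proves $\STI{n}$, and $\STI{n}$ proves $\ATI{n}$.
\end{lemma}
\begin{proof}
The first claim holds because $\Sigma^1_n\subseteq\Pi^1_{n+1}$. For the second, let $V$ be a well-order and let $D=\{a\in V:\exists w\,\psi(a,w)\}$ be nonempty, where $\psi$ is $\Pi^0_{n-1}(\Pi^1_1)$. Since $n-1>0$, Lemma \ref{translate} shows that $\psi$ is $\Pi^1_n$. The lexicographic order on $V\times\N$ is a well-order, so there is a least pair $(a,w)$ with $\psi(a,w)$. Then $a$ is the least element of $D$.
\end{proof}

\section{The conservation theorem}
In this section, we show that the two ends of Lemma \ref{sandwich} have the same $\Pi^1_3$ theorems. Suzuki applies his two observations to coded $\omega$-models. We apply them to an arbitrary model, in which the hyperjump is only a definable class.

Fix $n>0$, a model $\GG=(N,S)$ of $\ATI{n}$ and a set $X\in S$. Let $H\subseteq N$ be the class of those $e$ for which $\GG$ satisfies $\exists Y\pi^0_2(e,X,Y)$, where $\pi^0_2$ is a universal $\Pi^0_2$ formula. This is the hyperjump of $X$ in the sense of $\GG$, and it need not belong to $S$. Let $\NN$ be the structure with number sort $N$ whose sets are the $\Delta^0_n(X,H)$-definable subsets of $N$.

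The following lemma is a version of the extension used in \cite{Suzuki}; see also \cite[VII.2.17]{Simpson}.

\begin{lemma}\label{extension}
\leavevmode
\begin{enumerate}
  \item $\NN\models\RCAo$, and each $\Sigma^0_n(X,H)$ class is $\Sigma^0_1$-definable in $\NN$.
  \item If an $X$-computable tree has a path in $\NN$, then it has a path in $\GG$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The structure $(N,X,H)$ satisfies $\Pi^0_n$ induction, and hence $\Sigma^0_n$ induction and collection \cite[Section I.2]{HP}. By collection, a $\Sigma^0_1$ formula with parameters from $\NN$ defines a $\Sigma^0_n(X,H)$ class. This gives $\Sigma^0_1$ induction and $\Delta^0_1$ comprehension in $\NN$. The second claim holds because every $\Pi^0_{n-1}(X,H)$ class is a set of $\NN$.

(2) If the tree has no path in $\GG$, then its Kleene--Brouwer ordering is a well-order in $\GG$. The initial segments of a path in $\NN$ would form a $\Sigma^0_n(\Pi^1_1)$ class of $\GG$ with no least element in this ordering.
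\end{proof}

We next build a model from $H$ along the lines of \cite[VII.2.9]{Simpson}. As in \cite{Suzuki}, we keep track of its $\Sigma^1_1$ truth. Let
\[
  \pi(e,X,A,B,Y)\equiv\forall u\,\exists v\,\delta(e,u,v,X,A,B,Y)
\]
be a universal $\Pi^0_2$ formula with $\delta$ bounded, where $e$ also codes the number parameters. We use a tupling function whose value is at least each of its arguments.

\begin{lemma}\label{construction}
There are a sequence $\langle M_i\rangle_{i\in N}$ and a set $F$, both $\Delta^0_1(X,H)$, such that the following hold whenever $i=\langle e,j,l\rangle+1$.
\begin{enumerate}
  \item If $i\in F$, then $\pi(e,X,M_j,M_l,M_i)$.
  \item If $\NN\models\exists Y\pi(e,X,M_j,M_l,Y)$, then $i\in F$.
  \item If $\GG\models\forall A\,\forall B\,\exists Y\pi(e,X,A,B,Y)$, then $i\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a function $g$, we call $g_i(x)=g(\langle i,x\rangle)$ its $i$-th row, and we put $[g_i]=\{x:g_i(x)\text{ is odd}\}$. For $i=\langle e,j,l\rangle+1$, let $R_i(g)$ be the $\Pi^0_1$ formula
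\[
  \forall u\ \delta\bigl(e,u,\lfloor g_i(u)/2\rfloor,X,[g_j],[g_l],[g_i]\bigr).
\]
Let $R_0(g)$ be always true. Note that $R_i(g)$ depends only on the rows up to $i$, and that it implies $\pi(e,X,[g_j],[g_l],[g_i])$. Conversely, $\RCAo$ proves that if $\pi(e,X,[g_j],[g_l],Y)$ holds for some $Y$, then we can make $R_i(g)$ true by changing only the $i$-th row. Indeed, we store $Y$ in the parities and the least witnesses $v$ in the quotients.

A \textit{condition} is a pair $(E,\tau)$ of a finite set and a finite sequence, coded in $N$. A \textit{solution} of it is a function $g\supset\tau$ with $R_i(g)$ for all $i\in E$. The solutions are the paths of an $X$-computable tree. A condition is \textit{consistent} if it has a solution in $\GG$. The set of consistent conditions is computable from $H$.

We define consistent conditions $(E_i,\tau_i)$ with $E_i\subseteq[0,i)$ and $|\tau_i|=i$. Start with the empty condition. Put $E_{i+1}=E_i\cup\{i\}$ if $(E_i\cup\{i\},\tau_i)$ is consistent, and $E_{i+1}=E_i$ otherwise. Then extend $\tau_i$ by the least value that keeps the condition consistent. This is an $H$-computable recursion, and it is total by $\Sigma^0_1(X,H)$ induction. Put $F=\bigcup_iE_i$, $g=\bigcup_i\tau_i$ and $M_i=[g_i]$.

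Let $i\in F$. A failure of $R_i(g)$ would be witnessed by a finite part of $g$, and so some later condition would be inconsistent. This proves (1).

For the other clauses, observe that $(E_i,\tau_i)$ constrains only the rows below $i$, and that $g$ is a solution of it. Under the hypothesis of (2), we change the $i$-th row of $g$ inside $\NN$ and obtain a solution of $(E_i\cup\{i\},\tau_i)$. By Lemma \ref{extension}(2), this condition is consistent. Under the hypothesis of (3), we take a solution of $(E_i,\tau_i)$ in $\GG$ and change its $i$-th row inside $\GG$. In both cases, $i\in F$.
\end{proof}

Let $\M$ be the structure $(N,\{M_i:i\in N\})$.

\begin{lemma}\label{model}
$\M$ contains $X$ and satisfies $\PTI{n+1}$. Moreover, every $\Pi^1_2$ sentence with parameter $X$ that is true in $\GG$ is true in $\M$.
\end{lemma}
\begin{proof}
For a $\Sigma^0_1$ formula $\varphi$, the statement $Y=\{x:\varphi(x,X,A,B)\}$ is $\Pi^0_2$, and in $\GG$ it can be satisfied for all $A$ and $B$. By clauses (1) and (3) of Lemma \ref{construction}, $\M$ contains $X$ and is closed under $\oplus$ and $\Sigma^0_1$ comprehension. Furthermore, an index of $M_j\oplus M_l$ can be computed from $j$ and $l$. The sets of $\M$ satisfy induction because they belong to $\NN$. Hence $\M\models\ACAo$.

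Over $\ACAo$, a $\Pi^1_2$ sentence with parameter $X$ can be written in the form $\forall A\,\forall B\,\exists Y\pi(e,X,A,B,Y)$. So the same two clauses give the last assertion.

By clauses (1) and (2), for $i=\langle e,j,l\rangle+1$ we have
\[
  \M\models\exists Y\pi(e,X,M_j,M_l,Y)\iff i\in F\iff\NN\models\exists Y\pi(e,X,M_j,M_l,Y).\tag{$*$}
\]
Let $V$ be a well-order in $\M$, and let $D\subseteq V$ be a nonempty $\Sigma^1_{n+1}$ class of $\M$. The first $n$ set quantifiers in the definition of $D$ amount to number quantifiers over indices. The rest of the definition is $\Sigma^1_1$ or $\Pi^1_1$, and by $(*)$ its truth is computable from $F$. Thus $D$ is $\Sigma^0_n(X,H)$, and so it is $\Sigma^0_1$-definable in $\NN$.

Suppose that $D$ has no least element. By repeatedly searching an enumeration of $D$ for a smaller element, we obtain in $\NN\models\RCAo$ an infinite descending sequence in $V$. Being such a sequence is a $\Pi^0_2$ property. By $(*)$, there is one in $\M$, a contradiction.
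\end{proof}

\begin{theorem}\label{conservation}
For $n>0$, every $\Pi^1_3$ theorem of $\PTI{n+1}$ is provable in $\ATI{n}$. In particular, for $n>1$, the following systems have the same $\Pi^1_3$ theorems:
\begin{enumerate}
  \item $\PTI{n+1}$,
  \item $\STI{n}$,
  \item $\ATI{n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\ATI{n}$ does not prove $\forall X\lnot\sigma(X)$, where $\sigma$ is $\Pi^1_2$. Take a model $\GG$ of $\ATI{n}$ and a set $X$ with $\GG\models\sigma(X)$. Lemma \ref{model} gives a model of $\PTI{n+1}+\sigma(X)$. The second assertion now follows from Lemma \ref{sandwich}.
\end{proof}

\begin{remark}
It follows that $\STI{n}$ and $\PTI{n+1}$ have the same proof-theoretic ordinal for $n>1$. The case $n=1$ is a real exception. Indeed, $\PTI{2}$ proves the $\Pi^1_2$ axiom of $\ATRo$, so by Theorem \ref{known} it proves $\RFN(\STI{1})$.
\end{remark}

We close this section with three applications.

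\begin{corollary}\label{rfn}
For $n>1$, $\STI{n}$ proves $\RFN(\PTI{n})$. Hence $\PTI{n}$ does not prove $\STI{n}$.
\end{corollary}
\begin{proof}
The sentence $\RFN(\PTI{n})$ is $\Pi^1_2$, so Lemma \ref{step} and Theorem \ref{conservation} apply. It implies the consistency of $\PTI{n}$, and we conclude by the second incompleteness theorem.
\end{proof}

\begin{corollary}
For $n>1$, $\Sigma^0_n\LPP$ is equivalent to $\RFN(\STI{n})$ over $\RCAo$.
\end{corollary}
\begin{proof}
By Lemma \ref{sandwich}, $\STI{n}$ lies between the two theories in Theorem \ref{known}(3).
\end{proof}

Towsner derived $\Sigma^0_n\LPP$ from $\ATI{n+2}$, and he pointed out that his upper and lower bounds do not meet \cite{Towsner}. Suzuki made the lower bound exact. We can now do the same for the upper bound.

\begin{corollary}
For $n>1$, $\Sigma^0_n\LPP$ is provable in $\ATI{n+1}$ and in $\STI{n+1}$. It is provable neither in $\ATI{n}$ nor in $\PTI{n+1}$.
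\end{corollary}
\begin{proof}
By Theorem \ref{known}(3), we may replace $\Sigma^0_n\LPP$ with $\RFN(\PTI{n+1})$. This $\Pi^1_2$ sentence is provable in $\PTI{n+2}$, and so Theorem \ref{conservation} gives the first assertion. It is not provable in $\PTI{n+1}$, which includes $\ATI{n}$.
\end{proof}

\section{The implications}
In this section, we decide whether $\STI{n}$ proves $\PTI{n}$. We begin with the positive case. Its proof uses the classical ranking of $\Sigma^1_2$ statements by ordinals, with transfinite induction in place of the $\Pi^1_1$ comprehension that usually accompanies it.

\begin{theorem}\label{two}
$\STI{2}$ proves $\PTI{2}$.
\end{theorem}
\begin{proof}
We work in $\STI{2}$. It includes $\PTI{1}$ and $\STI{1}$. Therefore nonempty $\Sigma^1_1$ subclasses of well-orders have least elements, and by $\ATRo$ any two well-orders are comparable.

Let $V$ be a well-order, and suppose that $D\subseteq V$ is a nonempty $\Sigma^1_2$ class with no least element. By the normal form theorem, there are uniformly computable linear orders $L_{a,Y}$ such that $a\in D$ if and only if $L_{a,Y}$ is a well-order for some $Y$. For a well-order $\alpha$, consider the $\Sigma^1_1$ class
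\[
  D_\alpha=\{a\in V:\exists Y\,(L_{a,Y}\text{ embeds into }\alpha)\}\subseteq D.
\]
Write $b\leadsto c$ if there is a well-order $\alpha$ such that
\begin{itemize}
  \item $c$ is the least element of $D_\alpha$, and $c<_Vb$,
  \item for no $\beta\in\alpha$ does $D_{\alpha\res\beta}$ have an element below $b$.
\end{itemize}
Here $\alpha\res\beta$ is the initial segment below $\beta$. The requirement on $\alpha$ is a conjunction of $\Sigma^1_1$ and $\Pi^1_1$ formulas, so $\leadsto$ is $\Sigma^1_2$.

We claim that for each $b\in D$ there is exactly one $c$ with $b\leadsto c$. Since $b$ is not least in $D$, there is a well-order $\alpha_0$ such that $D_{\alpha_0}$ has an element below $b$. Those $\beta\in\alpha_0$ for which $D_{\alpha_0\res\beta}$ has an element below $b$ form a $\Sigma^1_1$ class. Let $\alpha=\alpha_0$ if this class is empty, and otherwise let $\alpha=\alpha_0\res\beta$ for its least element $\beta$. The least element $c$ of $D_\alpha$ satisfies $b\leadsto c$. If $\alpha$ and $\alpha'$ witness $b\leadsto c$ and $b\leadsto c'$, then neither is isomorphic to a proper initial segment of the other. Hence they are isomorphic, and $c=c'$.

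Fix $a_0\in D$. Let $C$ be the class of nonempty finite $V$-descending sequences $s$ such that $s(0)=a_0$ and
\[
  \forall i<|s|-1\ \forall c\,\bigl(s(i)\leadsto c\ \to\ c=s(i+1)\bigr).
\]
This class is $\Pi^1_2$ and contains $\langle a_0\rangle$. By $\Sigma^1_2$ induction, all entries of a sequence in $C$ belong to $D$. By the claim, each sequence in $C$ has a proper extension in $C$. Thus $C$ has no least element in the Kleene--Brouwer ordering of the tree of $V$-descending sequences. That ordering is a well-order, which contradicts $\STI{2}$.
\end{proof}

We now turn to $n>2$. We first construct $\beta$-models which agree on $\Sigma^1_{n-1}$ formulas and in which infinitely many $\Sigma^1_n$ sentences can be made true independently. Then we cut a pseudo version of this family at a nonstandard place. Controlling a prescribed projective level by forcing goes back to Jensen and Solovay \cite{JenSol} and to Harrington; see \cite{KL}. Our models can be much smaller than theirs. For them, the translation of $\Sigma^1_{j+1}$ truth into $\Sigma^0_j$ truth reduces everything to arithmetical Cohen forcing.

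From here on, we argue in the real world. We use the following classical facts \cite{Kechris}. Let $\A\subseteq2^\omega$ be $\Sigma^1_1(A)$. The statement that $\A$ is meager in the basic open set $[\sigma]$ is $\Pi^1_1(A)$, uniformly in $\sigma$ and an index of $\A$. If it is true, then $\A\cap[\sigma]$ is covered by closed nowhere dense sets with codes hyperarithmetical in $A$. The next lemma is a well-known consequence.

\begin{lemma}\label{low}
There is a Turing functional which computes $\HJ(A\oplus Y)$ from $\HJ(A)\oplus Y$ whenever $Y$ meets every dense set of strings that is arithmetical in $\HJ(A)$.
\end{lemma}
\begin{proof}
Given $e$, let $\A=\{Z:e\in\HJ(A\oplus Z)\}$. By the Baire property, $\A$ is comeager in $[\sigma]$ if and only if it is nonmeager in $[\sigma']$ for all $\sigma'\supseteq\sigma$. So $\HJ(A)$ uniformly recognizes the strings in which $\A$ is meager and those in which it is comeager. Together they form a dense set, and we search for one of them, say $\sigma$, along $Y$. In the meager case, $Y\notin\A$ by the facts above.

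In the comeager case, write $\A$ as the projection of the paths $(Z,f)$ of an $A$-computable tree. Let $\A_\tau$ be the projection of the paths with $f\supset\tau$. If $\A_\tau$ is comeager in $[\rho]$, then the strings in which some $\A_{\tau^\frown i}$ is comeager are dense above $\rho$, and their set is arithmetical in $\HJ(A)$. Hence we can choose $f$ step by step so that each $\A_{f\res j}$ is comeager in some $[Y\res m]$ with $m\geq j$. Then $(Y,f)$ is a path, and $Y\in\A$.
\end{proof}

\begin{proposition}\label{family}
Let $n>2$. There are a $\Sigma^1_n$ formula $\varphi(a)$ without parameters and a family of countable $\omega$-models $\M_z$ of $\ACAo$, indexed by the infinite computable sets $z\subseteq\omega$, with the following properties.
\begin{enumerate}
  \item Every well-order of $\M_z$ is a well-order.
  \item If $z\subseteq z'$, then $\M_z$ is a $\Sigma^1_{n-1}$-elementary submodel of $\M_{z'}$.
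  \item $\M_z\models\varphi(a)$ if and only if $a\in z$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $k=n-3$. Let $H_0=\varnothing$, $H_{m+1}=\HJ(H_m)$ and $H=\bigoplus_mH_m$. We force with finite partial functions from $\omega^2$ to $2$. For $G:\omega^2\to2$, let $G_a$ be its $a$-th row, and let $G_E$ be the join of the rows in a nonempty finite set $E$.

If $k>0$, we call $G$ \textit{generic} when it is $k$-generic relative to $H$. If $k=0$, we call $G$ generic when it meets every dense set of conditions computable from some $H_m$. The former property implies the latter, and both are preserved by permuting finitely many rows. There is a generic $G\leq_\T H^{(k)}$. For $k>0$ this is standard \cite{Jockusch}. For $k=0$ it holds because $H$ decides which reductions to $H_m$ define dense sets. We fix such a $G$.

For any generic $G'$, put
\[
  \M_z[G']=\{Y:Y\leq_\T H_m\oplus G'_E\text{ for some $m$ and some finite }E\subseteq z\},
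\]
and let $\M_z=\M_z[G]$. By Lemma \ref{low}, $\HJ(H_m\oplus G'_E)$ is uniformly computable from $H_{m+1}\oplus G'_E$. So $\M_z[G']$ is closed under the hyperjump, and it is a $\beta$-model by the Kleene basis theorem. This gives (1).

\medskip
\textit{Proof of (2).} A \textit{name} is a triple $(e,m,E)$, and we call $E$ its support. It is \textit{valid} for $G'$ if the $e$-th functional with oracle $H_m\oplus G'_E$ computes a set, which is then its value. By the uniformity above, a single Turing functional with oracle $H\oplus G'$ decides, for every generic $G'$, the validity of names and the $\Sigma^1_1$ statements about their values.

Let $\psi$ be $\Pi^1_{k+1}$, and suppose that $\M_{z'}\models\psi(P,Y)$ with $P\in\M_z$ and $Y\in\M_{z'}$. By the Tarski--Vaught argument, it suffices to find such a $Y$ in $\M_z$. Fix a name for $P$ with support $E_0\subseteq z$ and a name for $Y$ with support $E_1\subseteq z'$. Consider the following property of a generic $G'$:
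\begin{quote}
both names are valid for $G'$, and their values satisfy $\psi$ in $\M_{z'}[G']$.
\end{quote}
The first $k$ quantifiers of $\psi$ can be replaced by quantifiers over valid names with support in the computable set $z'$, and the rest is decided by our functional. Thus, on generics, the property is $\Pi^0_k(H\oplus G')$ if $k>0$, and it is $\Sigma^0_1(H\oplus G')$ if $k=0$. In either case, there is a condition $p\subset G$ such that every generic $G'\supset p$ has the property. For $k>0$, this is the usual equivalence of forcing and truth for $k$-generics \cite{Jockusch}.

Since $z$ is infinite and computable, genericity lets us choose distinct rows $a^*\in z$ for $a\in E_1\setminus z$ so that $G_{a^*}$ extends the $a$-th row of $p$. We can take them outside $E_0\cup E_1$ and outside the rows mentioned by $p$. Let $G'$ result from $G$ by exchanging each such $a$ with $a^*$. Then $G'$ is generic, $G'\supset p$ and $\M_{z'}[G']=\M_{z'}$. The first name still has the value $P$. The value of the second name is now computable from some $H_m$ and finitely many rows of $G$ in $z$. It is the required witness in $\M_z$.

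\medskip
\textit{Proof of (3).} The statement $Z=\langle H_0,\dots,H_m\rangle$ is the conjunction of a $\Sigma^1_1$ formula and a $\Pi^1_1$ formula in $m$ and $Z$. It is absolute for $\M_z$, which contains all these sequences. Hence every bounded formula in $H$ has $\Sigma^1_2$ and $\Pi^1_2$ definitions that are correct in all $\M_z$. Since $G\leq_\T H^{(k)}$, the relation $G(a,x)=i$ is $\Pi^0_{k+1}(H)$. Counting quantifiers as in Lemma \ref{translate}, we obtain a $\Pi^1_{k+2}$ formula which expresses $Y=G_a$ in all $\M_z$.

Let $\varphi(a)$ be the $\Sigma^1_n$ formula $\exists Y(Y=G_a)$. If $a\notin E$, then $G_a\not\leq_\T H_m\oplus G_E$. Indeed, for each reduction, the conditions which force a disagreement with $G_a$ or a divergence form a dense set that is arithmetical in $H_m$. Therefore $G_a\in\M_z$ if and only if $a\in z$.
\end{proof}

\begin{theorem}\label{separation}
For $n>2$, there is an $\omega$-model of $\STI{n}$ which does not satisfy $\PTI{n}$.
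\end{theorem}
\begin{proof}
Coding the family by one set and each $z$ by its indices, we can express Proposition \ref{family} for the formula $\varphi$ as a true sentence $\Psi$ of second-order arithmetic. We claim that some $\omega$-model $\GG$ of $\ACAo+\Psi$ regards an ill-founded computable linear order $W$ as a well-order. Otherwise, a computable linear order would be a well-order exactly when some countable $\omega$-model of $\ACAo+\Psi$ regards it as one. The set of indices of computable well-orders would then be $\Sigma^1_1$, which is false.

Fix such $\GG$ and $W$, and let $\langle\M_z\rangle_z\in\GG$ witness $\Psi$ in $\GG$. Properties (2) and (3) are arithmetical in the family, so they are true. Property (1) holds in the sense of $\GG$. By appending a copy of $\omega$ to $W$, we may assume that the field of $W$ is $\omega$ and that each set $z(c)=\{a:c\leq_Wa\}$ is infinite. We write $\M_c$ for $\M_{z(c)}$. These models grow as $c$ decreases.

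Let $D$ be the upward closure in $W$ of an infinite descending sequence, and put
\[
  \M=\bigcup_{c\in D}\M_c .
\]
Then $\M\models\ACAo$, and every set of $\M$ belongs to $\GG$. By (2), the union is a $\Sigma^1_{n-1}$-elementary chain. Consequently, a $\Sigma^1_n$ sentence holds in $\M$ if and only if it holds in some $\M_c$ with $c\in D$ that contains its parameters.

By (3), the formula $\varphi$ defines $D$ in $\M$. The order $W$ is a well-order in $\M$, because it is one in $\GG$. Since $D$ has no least element, $\M\not\models\PTI{n}$.

It remains to verify $\STI{n}$ in $\M$. Let $V$ be a well-order of $\M$, and let $\theta(v)$ be a $\Sigma^1_n$ formula. Choose $c_0\in D$ such that $\M_{c_0}$ contains $V$ and the parameters of $\theta$. By (1), $V$ is a well-order in $\GG$. For every $c\leq_Wc_0$, whether in $D$ or not, put
\[
  A_c=\{v\in V:\M_c\models\theta(v)\}.
\]
By (2), $A_c$ grows as $c$ decreases. The class $A$ defined by $\theta$ on $V$ in $\M$ is the union of the sets $A_c$ with $c\in D$ and $c\leq_Wc_0$.

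Add a top element $\infty$ to $V$, and let $f(c)$ be the least element of $V\cup\{\infty\}$ outside $A_c$. The function $f$ is arithmetical in $V$ and the family, so it belongs to $\GG$. It is non-increasing along $W$.

We claim that $f$ has finite range. Working in $\GG$, let $d_0$ be the least element of $W$. As long as possible, let $d_{i+1}$ be the least $c\leq_Wc_0$ with $f(c)<f(d_i)$. Since $V$ is a well-order in $\GG$, this process stops. Every value of $f$ is one of the finitely many $f(d_i)$.

Hence $f$ attains a maximum $v=f(c_1)$ on $\{c\in D:c\leq_Wc_0\}$. All elements below $v$ belong to $A_{c_1}\subseteq A$. For every $c\in D$ with $c\leq_Wc_1$ we have $f(c)=v$, and so $v\notin A$. Therefore either $v=\infty$ and $A=V$, or $v$ is the least element of $V\setminus A$.
\end{proof}

We can now list all implications between the two hierarchies.

\begin{theorem}
Let $m,n>0$.
\begin{enumerate}
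  \item $\PTI{m}$ proves $\STI{n}$ if and only if $m>n$.
  \item $\STI{n}$ proves $\PTI{m}$ if and only if $m<n$ or $m=n=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The positive claims follow from inclusions of formula classes and Theorem \ref{two}. For (1), it remains to exclude $m=n$, which is done by Theorem \ref{known}(1) and Corollary \ref{rfn}. For (2), Theorems \ref{known}(1) and \ref{separation} exclude $m\geq n$ when $n\neq2$.

Finally, we show that $\STI{2}$ does not prove $\PTI{3}$. Let $\pi^1_1$ be a universal $\Pi^1_1$ formula, and let $\sigma$ be the conjunction of $\Pi^1_1$ comprehension and
\[
  \forall X\,\exists Z\,\forall e\,\forall Y\,\bigl(\pi^1_1(e,X,Y)\to\pi^1_1(e,X,Z_e)\bigr).
\]
Then $\sigma$ is a true $\Pi^1_4$ sentence. The theory $\ACAo+\sigma$ proves $\Sigma^1_2$ comprehension, and hence $\STI{2}$. If it also proved $\PTI{3}$, then by Theorem \ref{known}(2) it would prove that it has a coded $\omega$-model. This contradicts the second incompleteness theorem.
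\end{proof}

\begin{remark}
We do not know whether $\Pi^1_3$ can be replaced with $\Pi^1_4$ in the conservation of $\PTI{n+1}$ over $\STI{n}$. For $n>2$, it cannot be replaced with $\Pi^1_{n+2}$, by Theorem \ref{separation}.
\end{remark}

\end{document}
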